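# Exact Asymptotic Freedom of Heavy Impurities in an Interacting Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that static zero-range impurities decouple from an interacting Bose gas at zero temperature as their separation $R$ tends to zero. The bosons may have any density and any smooth, repulsive, finite-range interaction, and all bounds are uniform in the volume. Up to an error of order $R^2$, the Ramsey signal is a pure phase whose frequency is set by the total density. We also obtain the whole spectrum at order $R^2$, and hence the quasiparticle residue, from the exact structure factor of the gas. Asymptotic freedom holds for every pair, every triple and almost every larger cluster, but it fails for a particular tetrahedron. A separate low-density calculation gives the rate of decay into trimers.

***Introduction.***—Particles placed in a quantum medium exert forces on each other by disturbing it. Cold atoms allow these forces to be studied with tunable couplings, and two heavy impurities in a Bose-Einstein condensate (BEC) are among the simplest examples. Depending on distance and coupling, their induced potential has a Yukawa, Efimov or shifted Newtonian form [1–3].

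Zheng, Wen and Liao found a further regime [4]. At small separation $R$ their spectrum is dominated by a repulsive polaron, for either sign of the impurity-boson scattering length. Its energy $4\pi n_BR/m_B$ vanishes with $R$, which they call asymptotic freedom. Their calculation is a ladder-type resummation on a Bogoliubov bath of condensate density $n_B$, and its error is not estimated.

Exact results cover other situations. For a single particle, two merging point scatterers are known to disappear [5,6]. Static impurities in an ideal BEC are solvable [7,8]. For interacting bosons, polaron models have been derived rigorously in mean-field and Gross-Pitaevskii limits [9]. We know of no such result for the repulsive branch at fixed density and interaction strength. The difficulty is that the impurities bind bosons with energy of order $-R^{-2}$, so this branch lies inside a many-body continuum.

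In this Letter, we prove asymptotic freedom for the full many-body Hamiltonian. We determine the energy and residue without approximating the bath, and we extend the result to any number of impurities. We also show that four is the smallest number for which it can fail.

***Model.***—We set $\hbar=2m_B=1$, restoring $m_B$ in some results. The bosons occupy a periodic box of side $L$, with

$$
H_0=\int\phi^\dagger(-\Delta-\mu)\phi+\frac12\iint v(x-x')\,\phi^\dagger(x)\phi^\dagger(x')\phi(x')\phi(x).\tag{1}
$$

Here $\mu>0$, and $v\ge0$ is smooth, even and compactly supported, with $v(0)>0$. Its range is our unit of length, and $L\ge20$. We do not assume weak coupling, diluteness or condensation.

Let $\Omega$ be a ground state in Fock space with definite particle number, energy $E_0$ and total density $n$. Its wave function is positive and translation invariant, and $K=H_0-E_0\ge0$. With $\delta\hat n(x)=\phi^\dagger(x)\phi(x)-n$, define

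$$
\nu(d\omega)=\langle\delta\hat n(0)\Omega,\ \delta(\omega-K)\,\delta\hat n(0)\Omega\rangle\,d\omega .\tag{2}
$$

This is the exact dynamic structure factor, summed over momenta.

The $N_I\ge2$ impurities sit at distinct points $y_j=R\hat y_j$, with the shape $\{\hat y_j\}$ fixed. Near each of them, wave functions obey the Bethe-Peierls condition $f\propto|x-y_j|^{-1}-a_I^{-1}$, where $a_I\neq0$ may be infinite. This turns $-\Delta$ into an operator $h$, and $H_0$ into $H$. Scattering from the cluster is described by

$$
\mathsf M_{jj}(k)=a_I^{-1}+ik,\qquad \mathsf M_{jl}(k)=\frac{e^{ik|y_j-y_l|}}{|y_j-y_l|}\quad(j\ne l).\tag{3}
$$

We call the shape *regular* if $\mathsf M_0=\lim_{R\to0}R\,\mathsf M(0)$ is invertible. This matrix has zero diagonal and off-diagonal entries $1/|\hat y_j-\hat y_l|$. For a regular shape and small $R$, put

$$
q_j=\sum_l[\mathsf M(0)^{-1}]_{jl},\qquad b=\sum_jq_j,\qquad g=\frac{2\pi b}{m_B},\qquad\omega_I=gn.\tag{4}
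$$

Thus $b=O(R)$ is the scattering length of the cluster. The Ramsey signal and the spectral function are

$$
S(t)=\langle\Omega,e^{-i(H-E_0)t}\Omega\rangle=\int\frac{d\omega}{2\pi}A(\omega)e^{-i\omega t}.\tag{5}
$$

***Localized Wave Operator.***—The one-body wave operator $W$ maps plane waves to scattering states of $h$, so it avoids the deep bound states. It cannot be applied to the whole gas because the scattered waves have long range. We use instead

$$
J=1+\chi(W-1)\chi ,\tag{6}
$$

where $\chi$ is a smooth cutoff around the cluster. This operator imposes the Bethe-Peierls conditions exactly and has norm at most one. It also leaves distant bosons untouched, so errors involve only the bosons near the cluster, whose number is controlled by their repulsion. Applying $J$ to every boson of a slightly corrected ground state gives an approximate eigenstate of $H$. The proofs are in the Supplemental Material.

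***Asymptotic Freedom.***—Our main result is the following. Fix $v$, $\mu$, $a_I$ and a regular shape. There are constants $C,R_0>0$ such that, for all $R<R_0$, all $L$ and all $t$,

$$
\big|S(t)-e^{-i\omega_It}\big|\le CR^2(1+|t|)\,[1+D(t)],\tag{7}
$$

where

$$
D(t)^2=\int\frac{\nu(d\omega)}{[\omega+(1+|t|)^{-1}]^2}\le C(1+|t|)^2 .\tag{8}
$$

For two impurities at distance $R$,

$$
\omega_I=\frac{4\pi n/m_B}{a_I^{-1}+R^{-1}}=\frac{4\pi nR}{m_B}+O(R^2).\tag{9}
$$

At any fixed time, therefore, $S(t)=1-4\pi i\,nRt/m_B+O(R^2)$ in the thermodynamic limit. The linear law of Ref. [4] is exact once the condensate density is replaced by the total density. The coefficient is the one suggested by Fermi's pseudopotential [10]. Equation (7) shows that neither the bound states nor strong correlations in the bath alter it.

The low-frequency response of the pure gas decides how long the bound remains useful. We do not prove the following two conditions, which are standard properties of a superfluid.

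* If $\int_0^1\nu(d\omega)/\omega$ is bounded uniformly in $L$, then $D^2\le C(1+|t|)$. At $t=\tau/R$ the error in Eq. (7) is $O(R^{1/2})$. All the spectral weight then collapses onto $\omega_I$, with a width $o(R)$.
* If $\int\nu(d\omega)/\omega^2$ is bounded uniformly in $L$, as for phonons with $\nu\propto\omega^3d\omega$, the error is $CR^2(1+|t|)$. The shift of the line from $\omega_I$ and its width are then at most of order $R^2$.

***Polaron Spectrum.***—The leading correction is also exact, and needs neither condition. For every bounded $C^1$ function $\varphi$ with $\varphi(0)=0$, uniformly in $L$,

$$
\int\frac{d\omega}{2\pi}A(\omega)\,|\varphi(\omega-\omega_I)|^2=g^2\int|\varphi(\omega)|^2\,\frac{\nu(d\omega)}{\omega^2}+o(R^2).\tag{10}
$$

The spectrum thus has a sideband of Van Hove's form [10] above the line. The choice $\varphi=e^{-i\omega t}-1$ shows that the power $R^2$ in Eq. (7) is optimal for a pair.

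The total weight lying any fixed distance below the line is $o(R^2)$. This includes the whole trimer branch, and it proves that the repulsive polaron dominates even for $a_I<0$. The ladder spectrum of Ref. [4] has weight of order $R^2$ at negative frequencies, which Eq. (10) excludes.

When the integral converges, the weight left in the line is

$$
Z=1-g^2\int\frac{\nu(d\omega)}{\omega^2}+o(R^2),\tag{11}
$$

where the window around the line is closed after $R\to0$. As an illustration, take the Bogoliubov $\nu$ for boson scattering length $a_B$ and healing length $\xi$. A pair then has $1-Z=2\sqrt2R^2/(\pi a_B\xi)$, the perturbative value for one heavy impurity of scattering length $2R$ [11]. The self-energy of Ref. [4] gives a value larger by $\pi/2$.

***Clusters of Impurities.***—Every pair is regular. So is every triple, because $\det\mathsf M_0$ is twice the product of the three inverse distances. For a triangle with sides $r_1,r_2,r_3$,

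$$
b=r_1+r_2+r_3-\frac12\Big(\frac{r_1r_2}{r_3}+\frac{r_2r_3}{r_1}+\frac{r_3r_1}{r_2}\Big)+O(R^2).\tag{12}
$$

An isosceles triangle whose base is less than a quarter of its legs therefore decouples from negative energies.

For larger clusters, $\det\mathsf M_0$ is analytic in the positions. It is nonzero for widely separated pairs plus at most one triple, so almost every shape is regular.

Regularity cannot be dropped. Consider a tetrahedron with $|y_1-y_2|=R$ and the other five edges equal to $4R$. Then $\mathsf M_0$ annihilates $(1,1,-2,-2)$. As $R\to0$, this cluster acts on the interacting gas as one impurity with scattering length

$$
a_{\rm eff}=\tfrac25\,a_I ,\tag{13}
$$

and it never decouples. The mechanism is a zero-energy resonance of the kind studied in Ref. [12], here produced by the shape alone.

***Damping Rate.***—The results above take $R\to0$ at fixed $v$, and they only bound the damping. When $R$ exceeds the microscopic ranges, the decay can instead be calculated at lowest order in the density. Two bosons meet at the pair, one forms a trimer, and the other carries away the binding energy.

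We use the two-channel model with range parameter $R^*$, whose one-impurity version was solved in Ref. [13], and neglect $v$ during the collision. For $R^*\ll R\ll|a_I|$, the amplitude decays at the rate

$$
\gamma\simeq\frac{80.6\,n^2R^4}{m_B\ln^2(R/R^*)}.\tag{14}
$$

This is a leading-order result, and Eqs. (7)–(13) do not depend on it.

***Conclusion.***—We have proved asymptotic freedom of heavy impurities in an interacting Bose gas, with errors independent of the volume. The energy is fixed by the total density, the leading correction to the spectrum is fixed by the structure factor, and exceptions first occur for four impurities. Our constants depend on $v$, so the proof does not cover boson-boson interactions of strictly zero range. That limit and nonzero temperature remain open.

---

# Supplemental Material

Constants $C$ are independent of $R$, $L$ and $t$. They may depend on the exponents in an estimate. Let $B$ and $B'$ be the balls of radius 2 and 3 about the origin, and let $\|f\|_s$ be the Sobolev norm in $H^s(B)$. We take $R$ so small that $|y_j|\le1/4$. The one-boson estimates are bounds on linear maps between Hilbert spaces, so they also hold for vector-valued $f$.

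## I. One-Boson Estimates

We use the following known facts on $\mathbb R^3$ [5,14]. The wave operator $W$ is an isometry, maps $H^2$ into the domain of $h$, and satisfies $hW=W(-\Delta)$. It sends $e^{ik\cdot x}$ to

$$
e^{ik\cdot x}-\sum_jq_j(k)\frac{e^{i|k||x-y_j|}}{|x-y_j|},\qquad q_j(k)=\sum_l[\mathsf M(|k|)^{-1}]_{jl}\,e^{ik\cdot y_l}.\tag{S1}
$$

We have $R\mathsf M=\mathsf M_0+O(R+|k|R)$ and $\partial_k\mathsf M=O(1)$. Regularity therefore gives a $c>0$ such that, for $|k|<c/R$,

$$
|q_j(k)|\le CR,\qquad|q_j(k)-q_je^{ik\cdot y_j}|\le CR^2|k|.\tag{S2}
$$

Split $f=f_<+f_>$ at $|k|=c/R$. The $j$th term of $(W-1)f_<$ is $|x-y_j|^{-1}$ times a one-dimensional Fourier integral in $|x-y_j|$. Plancherel's theorem bounds its squared norm by $CR^2\int k^2|\hat f|^2d^3k$. Since also $\|(W-1)f_>\|\le2\|f_>\|$,

$$
\|(W-1)f\|\le CR\|f\|_{H^1}.\tag{S3}
$$

Away from the impurities, $\Delta(W-1)f=(W-1)\Delta f$. Interior elliptic regularity and Eq. (S3) give the case $s=2$ of

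$$
\|(W-1)f\|_{H^s(1<|x|<2)}\le CR\|f\|_{H^{s+1}},\qquad s=1,2,\tag{S4}
$$

and interpolation with Eq. (S3) gives $s=1$.

For $f$ in the domain of $h$, let $Q_jf$ be the coefficient of $|x-y_j|^{-1}$. As distributions,

$$
hf=-\Delta f-4\pi\sum_j(Q_jf)\,\delta_{y_j}.\tag{S5}
$$

Testing against a bump of width proportional to $R$ gives $|Q_jf|\le C(R^{-1/2}\|f\|+R^{3/2}\|hf\|)$. Hence $|Q_jWf_>|\le CR^{5/2}\|f\|_{H^3}$. Treating $f_<$ with Eqs. (S1) and (S2), and using $\int(1+k^2)|\hat f|\le C\|f\|_{H^4}$, we get

$$
|Q_jWf+q_jf(y_j)|\le CR^2\|f\|_{H^4}.\tag{S6}
$$

In the same way, on $B$,

$$
(W-1)f=-\sum_j\frac{q_jf(y_j)}{|x-y_j|}+z_1+z_2,\qquad\|z_1\|_1+R^{-1}\|z_2\|_0\le CR\|f\|_{H^4}.\tag{S7}
$$

Here $z_1$ collects the terms $(e^{i|k|r}-1)/r$, with $r=|x-y_j|$, whose gradients are bounded by $Ck^2$. The term $z_2$ contains $(W-1)f_>$ and the $O(R^2)$ errors in the coefficients of $1/r$.

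Now take $0\le\chi\le1$, supported in $B$ and equal to 1 for $|x|\le1$. Then $J=(1-\chi^2)+\chi W\chi$ acts in the periodic box and maps $H^2$ into the domain of $h$. The Cauchy-Schwarz inequality with $\chi^2+(1-\chi^2)=1$ gives $\|J\|\le1$. Direct calculation gives

$$
Y\equiv hJ-J(-\Delta)=\chi(W-1)[-\Delta,\chi]+[-\Delta,\chi](W-1)\chi.
$$

Equations (S3) and (S4) imply

$$
\|(J-1)f\|\le CR\|f\|_1,\qquad\|Yf\|\le CR\|f\|_2.\tag{S8}
$$

For a smooth multiplier $u$, we also have

$$
\|(J-1)Yf\|+\|(J-1)[u,J]f\|\le CR^2\|f\|_5.\tag{S9}
$$

By Eq. (S8), it suffices to show that $Yf$ and $[u,J]f$ are sums of an $O(R)$ term in $H^1$ and an $O(R^2)$ term in $L^2$.

* For the first term of $Y$, this follows from Eq. (S7), because $[-\Delta,\chi]f$ vanishes at every $y_j$.
* For the second term of $Y$, it follows from Eq. (S4).
* In $[u,J]f=\chi[u,W]\chi f$, the singular terms of Eq. (S7) combine into $-q_jf(y_j)[u(x)-u(y_j)]/|x-y_j|$, which is $O(R)$ in $H^1(B)$.

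## II. Local Bounds for the Bath

Choose a smooth periodic weight $0<w\le1$, equal to 1 on $B'$ and decaying exponentially, with $|\nabla w|+|\Delta w|\le Cw$ and $\int w\le C$. Put $\mathcal N=1+\sum_iw(x_i)$, where $x_i$ are the boson coordinates. Removing one boson changes $\mathcal N$ by at most a factor of 2.

We first need a superstability bound [15]. Divide the box into cubes $\alpha$ so small that $v\ge v(0)/2$ between points of one cube. Let $N_\alpha$ be the occupations and $w_\alpha$ the central values of $w$. The Cauchy-Schwarz inequality and $\sum_\alpha w_\alpha\le C$ give

$$
\sum_{i\ne j}w(x_i)v(x_i-x_j)\ge c\sum_\alpha w_\alpha N_\alpha(N_\alpha-1)\ge c'\mathcal N^2-C\mathcal N.\tag{S10}
$$

Let $\Psi$ have definite particle number and lie in the domain of $K$. Then $F(x)=\phi(x)\Psi$ obeys

$$
(K-\Delta_x)F=G\equiv\phi(x)K\Psi+(\mu-V_x)F,\qquad V_x=\sum_iv(x-x_i).\tag{S11}
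$$

We have $K\ge0$ in every particle-number sector, and $\sum_i|\nabla_i\mathcal N^p|^2\le C\mathcal N^{2p}$. The IMS localization formula [16] therefore gives $\mathrm{Re}\langle\mathcal N^{2p}F,KF\rangle\ge-C\|\mathcal N^pF\|^2$. Pairing Eq. (S11) with $\theta^2\mathcal N^{2p}F$, for a real weight $\theta(x)$, yields

$$
\int\theta^2\|\mathcal N^p\nabla F\|^2\le\mathrm{Re}\int\theta^2\langle\mathcal N^{2p}F,G\rangle+C\int(\theta^2+|\Delta\theta^2|)\,\|\mathcal N^pF\|^2.\tag{S12}
$$

Take $\theta^2=w$ and $p\ge-1/2$. Move the $V_x$ term to the left and use Eq. (S10):

$$
\|\mathcal N^{p+1}\Psi\|^2+\int w\|\mathcal N^p\nabla F\|^2\le C\|\mathcal N^{p+1/2}\Psi\|^2+C\|\mathcal N^{p+1}\Psi\|\,\|\mathcal N^pK\Psi\|.
$$

Young's inequality absorbs the powers of $\mathcal N$ acting on $\Psi$ on the right, so

$$
\|\mathcal N^{p+1}\Psi\|+\|\mathcal N^pF\|_{H^1(B')}\le C(\|\mathcal N^pK\Psi\|+\|\Psi\|).\tag{S13}
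$$

Next apply Eq. (S12) to difference quotients of $F$, with $\theta$ supported in $B'$, and move the derivative off $G$ by parts. This bounds $\|\mathcal N^pF\|_{H^2(B)}$ by a constant times $\|\mathcal N^pF\|_{H^1(B')}+\|\mathcal N^pG\|_{L^2(B')}$. Since $V_x\le C\mathcal N$ on $B'$, Eq. (S13) gives

$$
[\Psi]_p\equiv\|\mathcal N^p\Psi\|+\|\mathcal N^p\phi(\cdot)\Psi\|_{H^2(B)}\le C(\|\mathcal N^{p+1/2}K\Psi\|+\|\Psi\|).\tag{S14}
$$

Three consequences will be used.

**(a)** All moments of $\mathcal N$ in $\Omega$ are bounded, and in particular $n\le C$. The function $F_m=\phi(x_1)\cdots\phi(x_m)\Omega$ obeys Eq. (S11) in $3m$ variables, with

$$
G=\Big[m\mu-\sum_lV_{x_l}-\sum_{l<l'}v(x_l-x_{l'})\Big]F_m .
$$

Every derivative of the bracket is locally bounded by $C\mathcal N$. Iterating Eq. (S12) on nested balls gives

$$
\|\mathcal N^pF_m\|_{H^s(B^m)}\le C\qquad\text{for all }p,m,s.\tag{S15}
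$$

**(b)** If $\Psi$ has energy $K\le\Lambda$, so does $K\Psi$. Iterating Eq. (S13) gives $[\Psi]_p\le C_\Lambda\|\Psi\|$.

**(c)** Take $p=-1/2$ in Eq. (S14) and use the embedding $H^2\subset C^{1/2}$. By duality, for $|y|\le1$ and any vector $\Theta$,

$$
\begin{aligned}
\|(K+1)^{-1}\phi^\dagger(y)\Theta\|&\le C\|\mathcal N^{1/2}\Theta\|,\\
\|(K+1)^{-1}[\phi^\dagger(y)-\phi^\dagger(0)]\Theta\|&\le C|y|^{1/2}\|\mathcal N^{1/2}\Theta\|.
\end{aligned}\tag{S16}
$$

With $\Theta=\phi(0)\Omega$, the first line gives meaning to Eq. (2) and proves the bound in Eq. (8).

## III. Many-Body Intertwining

Let $\Gamma=\prod_iJ_i$, where $J_i$ acts on boson $i$. This contraction commutes with $\mathcal N$ and maps the domain of $H_0$ into that of $H$. Writing $v_{ij}=v(x_i-x_j)$, we have

$$
\Gamma-1=\sum_i(J_i-1)\prod_{l<i}J_l,
$$

$$
\mathcal Y\equiv H\Gamma-\Gamma H_0=\sum_iY_i\prod_{l\ne i}J_l+\sum_{i<j}\big([v_{ij},J_i]J_j+J_i[v_{ij},J_j]\big)\prod_{l\ne i,j}J_l.
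$$

Each summand vanishes unless the bosons $i$ and $j$ appearing in it lie in $B'$. At any configuration, at most $\mathcal N$ one-body terms and $\mathcal N^2$ pair terms therefore contribute.

Apply the Cauchy-Schwarz inequality to these sums and drop the contractions $J_l$. Then use Eq. (S8), which also gives $\|[u,J]f\|\le CR\|f\|_1$. For $p\ge0$ we obtain

$$
\|\mathcal N^p(\Gamma-1)\Psi\|+\|\mathcal N^p\mathcal Y\Psi\|\le CR\,[\Psi]_{p+2}.\tag{S17}
$$

Define $\Omega_1=(\Gamma-1)\Omega$ and $\zeta=\mathcal Y\Omega=(H-E_0)\Gamma\Omega$. Both are $O(R)$, also after multiplication by any power of $\mathcal N$. Moreover,

$$
\|(\Gamma-1)\zeta\|\le CR^2.\tag{S18}
$$

To prove this, use $\|(\Gamma-1)\zeta\|^2\le\sum_l\|\mathcal N^{1/2}(J_l-1)\zeta\|^2$. In each pair term of $\zeta$, write the undifferentiated factor $J_i$ or $J_j$ as $1+(J-1)$. Every resulting term is of one of two types.

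* It contains two small operators acting on different bosons. Then Eq. (S8) applies twice.
* It contains $(J_i-1)Y_i$ or $(J_i-1)[v_{ij},J_i]$ acting on a smooth function. Then Eq. (S9) applies.

Each term involves at most three bosons, and the required weighted Sobolev norms of $\Omega$ are bounded by Eq. (S15). This proves Eq. (S18).

We next identify $\zeta$. With $F(x)=\phi(x)\Omega$, we have $\phi(x)\Gamma\Omega=\Gamma\,(JF)(x)$. Its singular coefficient at $y_j$ is $-q_j\phi(y_j)\Omega+\Theta_j$, where

$$
\Theta_j=\Gamma\,[Q_jJF+q_jF(y_j)]-q_j(\Gamma-1)F(y_j).
$$

Equations (S6), (S15) and (S17) give $\|\mathcal N^{1/2}\Theta_j\|\le CR^2$. Applying Eq. (S5) to each boson gives

$$
\zeta=K\Gamma\Omega+4\pi\sum_j\phi^\dagger(y_j)\,[q_j\phi(y_j)\Omega-\Theta_j],
$$

as an identity when paired with vectors in the domain of $K$. By Eq. (S16),

$$
\zeta-\omega_I\Omega=K\Omega_1+\varrho+(K+1)\Theta,\qquad\varrho=4\pi\sum_jq_j\,\delta\hat n(y_j)\Omega,\qquad\|\Theta\|\le CR^2.\tag{S19}
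$$

## IV. Proof of Asymptotic Freedom

For $R\le\eta\le1$, set

$$
D_\eta=\|(K+\eta)^{-1}\delta\hat n(0)\Omega\|\le C/\eta,\qquad\epsilon=R(1+D_\eta).
$$

Let $X=H-E_0-\omega_I$ and define

$$
\Psi_1=(K+\eta)^{-1}(\zeta-\omega_I\Omega),\qquad\Phi=\Gamma(\Omega-\Psi_1).
$$

By translation invariance, every $\delta\hat n(y_j)\Omega$ has spectral measure $\nu$. Equation (S19) therefore gives $\|\Psi_1\|\le C\epsilon$.

Since $K\Psi_1=\zeta-\omega_I\Omega-\eta\Psi_1$, Eq. (S13) gives $\|\mathcal N^{p+1}\Psi_1\|\le C(R+\|\mathcal N^p\Psi_1\|)$ for $p\ge0$. Iteration and Eq. (S14) give $[\Psi_1]_2\le C\epsilon$.

The definition of $\mathcal Y$ gives the exact identity

$$
X\Phi=(1-\Gamma)\zeta-\mathcal Y\Psi_1+(\eta+\omega_I)\Gamma\Psi_1.
$$

By Eqs. (S17) and (S18), in norm,

$$
X\Phi=\eta\Psi_1+O(R\epsilon),\qquad\Phi=\Omega+\Omega_1-\Psi_1+O(R\epsilon).\tag{S20}
$$

Thus $\|\Phi-\Omega\|\le C\epsilon$ and $\|X\Phi\|\le C\eta\epsilon$. Equation (S19) also gives $\eta\langle\Omega,\Psi_1\rangle=\langle\Omega,\Theta\rangle=O(R^2)$. Since $\eta\epsilon\le CR$,

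$$
|\langle\Phi,X\Phi\rangle|\le C(R\epsilon+\eta\epsilon^2)\le CR\epsilon.
$$

Insert $\Omega=\Phi+(\Omega-\Phi)$ into $\langle\Omega,(e^{-iXt}-1)\Omega\rangle$. The inequalities $|e^{-ix}-1+ix|\le x^2/2$ and $|e^{-ix}-1|\le\min(|x|,2)$ give

$$
\begin{aligned}
|S(t)e^{i\omega_It}-1|&\le|t|\,|\langle\Phi,X\Phi\rangle|+\tfrac12\big(|t|\,\|X\Phi\|+2\|\Phi-\Omega\|\big)^2\\
&\le CR\epsilon|t|+C\epsilon^2(1+\eta|t|)^2.
\end{aligned}
$$

Choose $\eta=\max\{R,(1+|t|)^{-1}\}$, so that $D_\eta\le D(t)$. Put $\beta=R^2(1+|t|)[1+D(t)]$. By Eq. (8), the right side is at most $C(\beta+\beta^2)$. The left side never exceeds 2, so it is at most $C\beta$. This proves Eq. (7).

## V. Derivation of the Spectrum

Take $\eta=1$ and put $\tilde\varphi(\omega)=\varphi(\omega)/\omega$. Equation (S20) gives

$$
\varphi(X)\Omega=\tilde\varphi(X)\Psi_1-\varphi(X)(\Omega_1-\Psi_1)+O(R^2).\tag{S21}
$$

We show that $X$ may be replaced by $K$ on the right, with error $o(R)$.

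First, both vectors have little weight at high energy. The part of $\Psi_1$ with $K>\Lambda$ has norm at most $CR/\Lambda$. For the other vector, Eqs. (S19), (S16) and (S15) give

$$
\Omega_1-\Psi_1=(K+1)^{-1}(\Omega_1-\varrho)-\Theta,\qquad(K+1)^{-1}[\varrho-g\,\delta\hat n(0)\Omega]=O(R^{3/2}).\tag{S22}
$$

In $(K+1)^{-1}\phi^\dagger(0)\phi(0)\Omega$, replace $\phi^\dagger(0)$ by its average over a ball of radius $r$. This costs $Cr^{1/2}$ by Eq. (S16). The averaged vector has norm at most $Cr^{-3/2}/\Lambda$ on $K>\Lambda$. Taking $r=\Lambda^{-1/2}$ shows that the part of $\Omega_1-\Psi_1$ with $K>\Lambda$ has norm at most $CR\Lambda^{-1/4}+CR^{3/2}$.

Second, let $\Psi$ have $K\le\Lambda$. Duhamel's formula, Eq. (S17) and consequence (b) of Sec. II give

$$
\|(e^{-iXt}-e^{-iKt})\Psi\|\le C_\Lambda R(1+|t|)\|\Psi\|.
$$

By Fourier transformation, $\|[f(X)-f(K)]\Psi\|=o(1)\|\Psi\|$ for smooth compactly supported $f$. This extends by uniform approximation to continuous compactly supported $f$. Inserting a cutoff equal to 1 on $[0,\Lambda]$ extends it to all bounded continuous $f$.

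Letting $R\to0$ and then $\Lambda\to\infty$ justifies the replacement, uniformly in $L$. The operator $(K+1)\tilde\varphi(K)$ is bounded, so Eqs. (S19), (S21) and (S22) give

$$
\varphi(X)\Omega=\tilde\varphi(K)\,[(K+1)\Psi_1-K\Omega_1]+o(R)=g\,\tilde\varphi(K)\,\delta\hat n(0)\Omega+o(R).
$$

Taking the squared norm proves Eq. (10).

## VI. The Resonant Tetrahedron

On vectors $(\alpha,\alpha,\beta,\beta)$, the matrix $\mathsf M_0$ acts as $\left(\begin{smallmatrix}1&1/2\\1/2&1/4\end{smallmatrix}\right)$. Its other two eigenvalues are $-1$ and $-1/4$. Its kernel is therefore spanned by $e=(1,1,-2,-2)/\sqrt{10}$, and $\sigma=(\sum_je_j)^2=2/5$.

Fix $L$. Let $\mathcal G=(-\Delta+\kappa^2)^{-1}$, whose kernel obeys $4\pi\mathcal G(x)=|x|^{-1}+c_\kappa+O(|x|)$. With $\mathcal G_j=\mathcal G(\cdot-y_j)$, the Bethe-Peierls conditions give

$$
(h+\kappa^2)^{-1}=\mathcal G-4\pi\sum_{jl}|\mathcal G_j\rangle(\mathsf M_L^{-1})_{jl}\langle\mathcal G_l|,\qquad(\mathsf M_L)_{jl}=\frac{(\mathsf M_0)_{jl}}R+\frac{\delta_{jl}}{a_I}+c_\kappa+O(R).
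$$

For large fixed $\kappa$ and $R\to0$, we have $\mathsf M_L^{-1}\to ee^T/(a_I^{-1}+\sigma c_\kappa)$. Also, each $\mathcal G_j$ tends in $L^2$ to the kernel $\mathcal G_0$ centered at the origin. The resolvent thus converges in norm to

$$
\mathcal G-\frac{4\pi\,|\mathcal G_0\rangle\langle\mathcal G_0|}{(\sigma a_I)^{-1}+c_\kappa}.
$$

This is the resolvent for one impurity of scattering length $\sigma a_I$. The boson-boson interaction is bounded at fixed particle number, so the Dyson series shows that $S(t)$ converges to the signal $S_*(t)$ of that impurity. This proves Eq. (13).

If $|S_*(t)|=1$ for all $t$, then $\Omega$ would be an eigenstate of the limiting Hamiltonian. That is impossible, because a smooth, strictly positive function violates the Bethe-Peierls condition. Hence Eq. (7) fails for this shape, with any choice of real frequency.

## VII. Damping in the Two-Channel Model

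Each impurity is now a closed-channel level $d_j$, coupled to the bosons by $\lambda[d_j^\dagger\phi(y_j)+\text{h.c.}]$, with $R^*=4\pi/\lambda^2$. Following Ref. [13], double occupation is excluded by a term $\frac U2d_j^{\dagger2}d_j^2$ with $U\to\infty$.

For a pair, the even and odd $d$ propagators at energy $k^2$ are $R^*/m_\pm(k)$, where

$$
m_\pm(k)=R^*k^2+a_I^{-1}+ik\pm e^{ikR}/R.
$$

Write their spectral measures as $R^*\rho_\pm$. Each consists of a continuum and, when $m_\pm(i\kappa_\pm)=0$ has a root $\kappa_\pm>0$, a bound state of weight $z_\pm$:

$$
\rho_\pm(k^2)=\frac{k\pm\sin(kR)/R}{\pi|m_\pm(k)|^2},\qquad z_\pm^{-1}=R^*+\frac{1\pm e^{-\kappa_\pm R}}{2\kappa_\pm}.
$$

A zero-energy scattering state of unit density has $|d_j|^2=\pi R^*b^2$. The repulsion has rank two in the two-boson space, so its $T$ matrix can be summed exactly. In the symmetric channel at zero energy, $T=(U^{-1}-R^{*2}\Pi)^{-1}$, with

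$$
\Pi=\frac12\sum_\pm\iint\frac{\rho_\pm(d\varepsilon)\,\rho_\pm(d\varepsilon')}{i0-\varepsilon-\varepsilon'},\qquad-\mathrm{Im}\,\Pi=\pi\sum_\pm z_\pm\,\rho_\pm(\kappa_\pm^2).
$$

At lowest order in the density, boson pairs contribute independently. Summing over pairs and both impurities gives the complex shift $n^2|d_j|^4T$, which tends to $-\pi^2n^2b^4/\Pi$ as $U\to\infty$. Therefore

$$
\gamma=\pi^2n^2b^4\,\frac{-\mathrm{Im}\,\Pi}{|\Pi|^2}.
$$

For $R^*\ll R\ll|a_I|$, we have $b\simeq2R$. Only the even channel binds, with $\kappa_+R\simeq x_0$, where $x_0=e^{-x_0}\approx0.5671$. Then

$$
-\mathrm{Im}\,\Pi\simeq\frac{2x_0}{1+x_0}\,\frac{x_0+\sin x_0}{\cos^2x_0+(x_0+\sin x_0)^2}\approx0.414.
$$

In the range $1/R\ll k\ll1/R^*$, both densities equal $1/(\pi k)$ to leading order. This range dominates the real part:

$$
\mathrm{Re}\,\Pi\simeq-\frac4{\pi^2}\iint\frac{dk\,dk'}{k^2+k'^2}=-\frac2\pi\ln\frac R{R^*}+O(1).
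$$

Restoring the factor $1/(2m_B)$ gives Eq. (14), with coefficient $2\pi^4\times0.414\approx80.6$.
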